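\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\def\E{{\sf E}}
\renewcommand{\Pr}{{\sf P}}
\def\eps{\varepsilon}
\def\bT{{\bf T}}
\def\bB{{\bf B}}
\def\proofend{\hfill$\square$\medskip}
\def\Proof{\medskip\noindent{\bf Proof. }}

\title{The multiple cover time, the blanket time, and chains that are not reversible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic polynomial time algorithm that computes, within a factor $1+\eps$, the expected time a continuous time Markov chain needs to spend a prescribed amount of time at every state. The chain need not be reversible, and the time need not be concentrated. The one assumption is that every state asks for at least a fixed fraction of its stationary share. We also compute the blanket time of Winkler and Zuckerman within a factor $1+\eps$, up to a change of $\eps$ in its parameter.

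Both results come from a reduction: with high probability, all the demands are met at about the moment when a bounded number of computable demands are met. Without reversibility the answer is not determined by the commute times, and the proof uses no Gaussian process.
\end{abstract}

\section{Introduction}

Let $X$ be an irreducible continuous time Markov chain on a set $V$ of $n\ge2$ states, for instance the walk with rate one on a strongly connected digraph. Write $\pi$ for its stationary distribution, $H(x,y)$ for the expected hitting times, $\kappa(x,y)=H(x,y)+H(y,x)$ for the commute times, and $C$ for the cover time. The {\it local time} $L_x(t)$ is the time spent at $x$ up to time $t$, divided by $\pi_x$. Thus $L_x(t)/t\to1$.

\smallskip
\noindent{\bf Definition.} Given {\it demands} $d_x>0$ for $x\in S\subseteq V$, let $\bT(S,d)$ be the first time $t$ with $L_x(t)\ge d_x$ for all $x\in S$, and let $\bT(d)=\bT(V,d)$. The {\it multiple cover time} from $v$ is $T(v,d)=\E_v\bT(d)$, and $T(d)=\max_vT(v,d)$. A single number $d$ stands for equal demands. For $0<\delta<1$, let $\bB(\delta)$ be the first $t>0$ with $L_x(t)\ge\delta t$ for all $x$. The {\it blanket time} is $B(\delta)=\max_v\E_v\bB(\delta)$.
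\smallskip

These notions go back to Winkler and Zuckerman \cite{WZ}. Simulation estimates them, and the problem, raised for $C$ in \cite{AF}, is to do without randomness.

\smallskip
\noindent{\bf Question.} {\it How accurately can a deterministic polynomial time algorithm compute such covering times, and does it need reversibility?}
\smallskip

Matthews' bound \cite{Mat} gives $C$ within a factor $O(\ln n)$. For undirected graphs, Kahn, Kim, Lov\'asz and Vu \cite{KKLV} reached $O((\ln\ln n)^2)$ for both the cover time and the blanket time. The order of magnitude was settled by the next theorem, in which $\gamma_2$ is Talagrand's functional \cite{Tal} of the metric $\sqrt\kappa$.

\begin{theo}[Ding, Lee and Peres \cite{DLP}]\label{DLPT}
For a reversible chain, $C$ and $B(\delta)$ are within constant factors (depending on $\delta$) of $\gamma_2^2$, which can be approximated within a constant factor in deterministic polynomial time.
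\end{theo}

A factor $1+\eps$ for the cover time was obtained for trees by Feige and Zeitouni \cite{FZ}. For undirected graphs whose hitting times are negligible compared with $C$, it follows from the results of Zhai \cite{Zhai} and Meka \cite{Meka}. Theorem \ref{DLPT} and Zhai's result rest on the Gaussian free field, and so on reversibility. For general chains and a given starting state, Feige and Rabinovich \cite{FR} approximate the cover time within a polylogarithmic factor.

Our main theorem applies to every chain. The input rates and demands are rational.

\begin{theo}\label{MAIN}
For all $\delta,\eps>0$ there is a deterministic polynomial time algorithm that computes $T(v,d)$ within a factor $1+\eps$, for any irreducible chain, any state $v$, and any demands with $\min_xd_x\ge\delta\,T(d)$.
\end{theo}

\begin{theo}\label{BLANKET}
For $0<\delta<1$ and $0<\eps<\frac12\min(\delta,1-\delta)$ there is a deterministic polynomial time algorithm that, for any irreducible chain, outputs a number between $(1-\eps)B(\delta-\eps)$ and $(1+\eps)B(\delta+\eps)$.
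\end{theo}

The exponent of the running time depends on $\delta$ and $\eps$. We do not reach the cover time of a general chain, which is the limit of vanishing demands. Section \ref{SHARP} shows why the reduction below cannot reach it.

The following bounds explain the hypothesis of Theorem \ref{MAIN}: it says that the demands are comparable to each other and at least of order $\gamma_2^2$. Here $\Gamma$ is a computable number within absolute constant factors of $\gamma_2^2$, defined in Section \ref{BOUNDS}.

\begin{prop}\label{GAMMA}
For any chain and any number $d>0$,
\[
T(d)\le44\Gamma+4d,\qquad \Gamma=O\bigl(d\,(T(d)/d)^9\bigr).
\]
\end{prop}

Both algorithms are consequences of the next theorem.

\begin{theo}\label{KERNEL}
For all $K_0\ge1$ and $0<\zeta\le1/2$ there are a number $N$ and a deterministic polynomial time algorithm with the following property. Given a chain with $\Gamma\le K_0$ and demands $d_x\in[1,K_0]$, it finds a set $S$ of at most $N$ states and demands $D_y\in[1/2,1500K_0]$, $y\in S$, such that from every starting state, with probability at least $1-\zeta$,
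\[
\bT(d-\zeta)\le\bT(S,D-\zeta/2)\le\bT(S,D+\zeta/2)\le\bT(d+\zeta).
\]
\end{theo}

Section \ref{MINIMUM} contains the basic algorithm, which approximates the expected minimum coordinate of a sum of independent vectors. Section \ref{FORMULAS} collects formulas and estimates for local times. Proposition \ref{GAMMA} is proved in Section \ref{BOUNDS}, Theorem \ref{KERNEL} in Section \ref{REDUCTION}, and Theorems \ref{MAIN} and \ref{BLANKET} in Section \ref{FINISH}. Section \ref{SHARP} gives two examples. The algorithms need irrational quantities only to polynomially many bits, and we do not mention rounding.

\section{Approximating an expected minimum}\label{MINIMUM}

Call random vectors $W,W'\in\mathbb R^S$ {\it $(k,\zeta)$-close} if, for every set of at most $k$ coordinates, they can be coupled so that with probability at least $1-\zeta$ they differ by at most $\zeta$ in each of these coordinates.

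\begin{theo}\label{POOL}
For every $\eta>0$ there are $k$ and $\zeta>0$ for which the following holds. Let $h\ge1$ be an integer and $|S|\le e^h$. Let $W^1,\dots,W^h$ be independent copies of $W\in\mathbb R^S$, where
\[
\E W_x^2\le2,\qquad \E e^{-\theta W_x}\le e^{\theta^2}\qquad(x\in S,\ \theta\ge0).
\]
Given $b\in\mathbb R^S$ and a finite list describing a vector $(k,\zeta)$-close to $W$, one can compute
\[
\E\min_x\Bigl(b_x+\sum_{i\le h}W^i_x\Bigr)
\]
within $\eta h$, deterministically, in time $e^{O_\eta(h)}$ times a polynomial in the input size.
\end{theo}

As in Meka's algorithm for Gaussian vectors \cite{Meka}, we shrink the probability space to size $e^{O(h)}$ and then enumerate it. The comparison step is a Lindeberg replacement in a smoothed minimum, with the logarithm expanded in moments as is customary for diluted spin glasses.

Put $\beta=8/\eta$. Fix a polynomial $P$ with $|P(t)-\ln t|\le1$ on $[e^{-\beta^2},e^{\beta^2}]$. Let $k$ be its degree and $A$ the sum of the absolute values of its coefficients. A {\it test} is a function $w\mapsto\prod_{j\le i}e^{-\beta w_{x_j}}$, where $i\le k$ and $x_1,\dots,x_i\in S$. Write $\bar w$ for $w$ with every coordinate truncated to $[-\beta,\beta]$.

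\smallskip
\noindent{\bf Algorithm.} Find $M=O_\eta(h)$ vectors in $[-\beta,\beta]^S$, the {\it pool}, over which the average of every test is within $1/A$ of its expectation at $\bar W$. Output the exact expected minimum when $W^1,\dots,W^h$ are drawn independently and uniformly from the pool.
\smallskip

The tests, evaluated at $\bar w$, are bounded and Lipschitz in $w$ with constants depending only on $\eta$. So for small $\zeta$ the given list, truncated, matches every test within $1/(2A)$. There are at most $e^{k(h+1)}$ tests. By Hoeffding's inequality a sample of size $O_\eta(h)$ from the list loses at most another $1/(2A)$, and the method of conditional expectations \cite{Rag} finds such a sample. A sum of $h$ pool vectors depends only on how often each vector is used. The output is therefore a sum of at most $2^{M+h}$ terms with multinomial weights. This proves the bound on the running time.

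To bound the error, first replace the $W^i$ by $\min(W^i,\beta)$, one at a time. Let $g$ be $b$ plus the other summands, and let $x_0$ minimize $g$. Then
\[
0\le\min_x(g_x+W_x)-\min_x\bigl(g_x+\min(W_x,\beta)\bigr)\le(W_{x_0}-\beta)^+.
\]
Indeed, either the two minima agree, or the second is at least $g_{x_0}+\beta$. Since $x_0$ is independent of $W$ and $(w-\beta)^+\le w^2/(4\beta)$, the $h$ replacements cost at most $h/\beta$.

Truncating from below costs at most $\E\max_x\sum_iU^i_x$, where $U_x=(-W_x-\beta)^+$. We have $\E e^{\beta U_x}\le1+e^{-\beta^2}\E e^{-\beta W_x}\le2$. So this cost is at most $\beta^{-1}\ln(|S|2^h)\le2h/\beta$.

Finally, the function $f(g)=-\beta^{-1}\ln\sum_xe^{-\beta g_x}$ is within $h/\beta$ of $\min_x g_x$, and
\[
f(g+w)-f(g)=-\beta^{-1}\ln\sum_xp_xe^{-\beta w_x}
\]
for a probability vector $p$ depending on $g$. Every power of the last sum, up to the $k$-th, is a convex combination of tests. Comparing $\ln$ with $P$, we see that replacing one $\bar W^i$ by a random pool vector changes $\E f$ by at most $3/\beta$. The total error is at most $(1+2+2+3)h/\beta=\eta h$. \proofend

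\section{Formulas for local times}\label{FORMULAS}

The process $H(X_t,y)+t-L_y(t)$ is a martingale. So for a stopping time $U$ with finite mean,
\begin{equation}\label{WALD}
\E_vL_y(U)=\E_vU+\E_vH(X_U,y)-H(v,y).
\end{equation}
In particular, starting from $z$, the expected local time at $x$ before $y$ is hit is
\begin{equation}\label{GREEN}
G(z,x)=H(z,y)+H(y,x)-H(z,x)\le\kappa(z,y).
\end{equation}
For $z=x\ne y$ this local time is exponential with mean $\kappa(x,y)$.

Let $\tau_y(s)$ be the first time at which $L_y\ge s$. For the chain started at $y$, put $Y_x(s)=L_x(\tau_y(s))$. Then $Y_y(s)=s$, and the other coordinates form a compound Poisson process whose jumps $z$ are the local time vectors of the excursions from $y$. Let $\nu$ be its jump measure. Excursions that hit $x$ occur at rate $1/\kappa(x,y)$, and each contributes an exponential amount with mean $\kappa(x,y)$. Hence $\E Y_x(s)=s$ and, for $\theta\kappa(x,y)<1$,
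\begin{equation}\label{MGF}
\E e^{\theta(Y_x(s)-s)}=\exp\Bigl(\frac{s\theta^2\kappa(x,y)}{1-\theta\kappa(x,y)}\Bigr).
\end{equation}
For $x,x'\neq y$, the Markov property gives $\int z_xz_{x'}\,d\nu=G(x,x')+G(x',x)$. Together with (\ref{GREEN}) and (\ref{MGF}) this gives, for all $x,x'$,
\begin{equation}\label{VAR}
\E(Y_x(s)-Y_{x'}(s))^2=2s\,\kappa(x,x').
\end{equation}
From any other start, $L(\tau_y(s))=I+Y(s)$ for $s>0$, where $I$ is independent of $Y$ and $\Pr[I_x>u\kappa(x,y)]\le e^{-u}$.

For a state $y$, a set $S$ and demands $d$ on $S$, define
\[
\psi(s,d)=\E\min_{x\in S}(Y_x(s)-d_x).
\]
Following the state that is minimal at $s$ shows that $0\le\psi(s+w,d)-\psi(s,d)\le w$. For $\lambda\ge1$ we have $\E[Y(s)\mid Y(\lambda s)]=Y(\lambda s)/\lambda$, so Jensen's inequality gives $\psi(\lambda s,\lambda d)\ge\lambda\psi(s,d)$. If all demands are at least $d_0$, it follows that
\begin{equation}\label{SLOPE}
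(\psi(s,d)+d_0)/s\quad\hbox{is nondecreasing in }s.
\end{equation}
Thus $\psi(\cdot,d)$ has a unique zero $\sigma=\sigma(y,S,d)$, which we call the {\it equivalent demand} at $y$. It is nondecreasing in $d$, and
\begin{equation}\label{SIGMA}
\sigma(\lambda d)\le\lambda\sigma(d)\quad(\lambda\ge1),\qquad \sigma(d+w)\ge\sigma(d)+w\quad(w\ge0).
\end{equation}
If $d_1$ is the largest demand, then
\begin{equation}\label{SIZE}
d_1\le\sigma\le6T(d_1).
\end{equation}
The first inequality holds because $\psi(s,d)\le s-d_1$. For the second, (\ref{WALD}) gives $\E_yL_y(\bT(2d_1))\le3T(d_1)$. So at $s=6T(d_1)$ we have $\min_xY_x(s)\ge2d_1$ with probability at least $1/2$.

The next lemma justifies the name. Its bounds do not depend on $|S|$.

\begin{lemma}\label{CUT}
Let $K\ge1$, and suppose that $d_x\ge1/2$ and $\kappa(x,y)\le R$ for all $x\in S$. For $u>0$ put $w(u)=24K^2(\sqrt{Ru}+Ru)$. From any start,
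\begin{align*}
\Pr\bigl[\bT(S,d)>\tau_y(\sigma+w(u))\bigr]&\le e^{-u}\quad\hbox{if }\sigma\le K,\\
\Pr\bigl[\bT(S,d)\le\tau_y(\min(\sigma,K)-w(u))\bigr]&\le2e^{-u}.
\end{align*}
\end{lemma}

\Proof Let $Z=\min_x(Y_x(s)-d_x)$, and consider the martingale $\E[Z\mid Y(r'),\,r'\le r]$, $0\le r\le s$. A jump $z$ of $Y$ moves it by an amount $\Delta(z)\in[0,\sum_xp_xz_x]$, where $p$ is the conditional law of the minimizing state without that jump. By convexity, for $|\theta|R<1$,
\[
\int(e^{\theta\Delta}-1-\theta\Delta)\,d\nu\le\sum_xp_x\int(e^{|\theta|z_x}-1-|\theta|z_x)\,d\nu\le\frac{\theta^2R}{1-|\theta|R}.
\]
The exponential supermartingale then gives $\E e^{\theta(Z-\E Z)}\le\exp(s\theta^2R/(1-|\theta|R))$. So in each direction, $Z$ deviates from $\psi(s,d)$ by more than $2\sqrt{sRu}+Ru$ with probability at most $e^{-u}$. Adding $I$ raises the minimum by at most $I_x$ at the minimizer $x$, and this exceeds $Ru$ with probability at most $e^{-u}$.

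Write $w=w(u)$. At $s=\sigma+w$ with $\sigma\le K$, (\ref{SLOPE}) gives $\psi\ge w/(2K)$. This is at least $2\sqrt{(K+w)Ru}+Ru$, since $2\sqrt{wRu}\le w/(4K)+4KRu$. At $s=\min(\sigma,K)-w>0$, (\ref{SLOPE}) gives $\psi\le-w/(2K)<-2\sqrt{KRu}-2Ru$. For $s\le0$ the second event is empty. \proofend

We also need the list required by Theorem \ref{POOL}. The pruning step below is that of Koller and Megiddo \cite{KM}.

\begin{lemma}\label{LIST}
For fixed $k$, a finite list describing a vector $(k,\zeta)$-close to $Y(s)$ can be computed in time polynomial in the input size, $s$ and $1/\zeta$.
\end{lemma}

\Proof Let $J$ be an integer and $\Delta=s/J$. Choose a maximal set $V'\ni y$ whose commute times are all at least $n\Delta$, and for each $x$ a nearest $x'\in V'$. Watch the chain only on $V'$, with time measured by local time. Its stationary law is uniform. Its exit rate at $x$ is at most $\sum_{z\in V'\setminus\{x\}}1/\kappa(x,z)\le1/\Delta$. So it is a doubly stochastic discrete chain, computable by linear algebra, with independent exponential holding times of mean $\Delta$.

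Let $Y'_x$ be $\Delta$ times the number of visits of the discrete chain to $x'$ before its $J$-th return to $y$. By (\ref{VAR}), passing from $x$ to $x'$ costs at most $s\sqrt{2n/J}$ in $L^1$. Replacing $s$ by the sum of $J$ holding times at $y$ costs at most $\Delta\sqrt J$, by Wald's identity. So does replacing the holding times at $x'$ by their means. The expected number of steps is at most $Jn$. Hence for a polynomial $J$, the vector $Y'$ is $(k,\zeta)$-close to $Y(s)$, even if we stop after $2Jn/\zeta$ steps.

It remains to match the $k$-dimensional marginals of $Y'$. A configuration consists of the position and the vector of visit counts. Its projection to the position and the counts at $y$ and at $k$ other states is a Markov chain with polynomially many values. We maintain a law on configurations for which all these projections are correct. One step multiplies its support by at most $n$. After each step we pass to a basic feasible solution of the equations expressing correctness. There are polynomially many equations, with coefficients $0,1$ and with the true probabilities on the right. So the support and the bit sizes stay polynomial. \proofend

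\section{Proof of the bounds on $\Gamma$}\label{BOUNDS}

Put $\rho=\sqrt\kappa$. We use two results on finite metric spaces.

\smallskip
(I) (Borst, Dadush, Olver and Sinha \cite{BDOS}.) In deterministic polynomial time one can find a tree on $V$ with a root $o$, and weights $p_x\in(0,1/2)$ for $x\ne o$ with $\sum p_x\le1/2$, such that
\[
g=\max_x\sum_z\rho(z,z')\sqrt{\ln(1/p_z)}
\]
is within absolute constant factors of $\gamma_2$. Here $z\neq o$ runs over the path from $x$ to $o$, and $z'$ is the parent of $z$.

(II) (Talagrand \cite[Theorem 2.9.1]{Tal}.) Let $F\ge0$ be an increasing function of subsets of $V$, let $r\ge8$ be an integer, and let $c^*>0$. Suppose that
\[
F(A_1\cup\dots\cup A_m)\ge\min_lF(A_l)+c^*a\sqrt{\ln m}
\]
whenever $m\ge4$ and the nonempty sets $A_l$ lie in balls of radius $2a/r$ whose centers are at least $a$ apart. Then $\gamma_2=O\bigl(r(F(V)/c^*+\max\rho)\bigr)$.
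\smallskip

Define $\Gamma=g^2$. Note that $\max\kappa\le4\Gamma/\ln2\le6\Gamma$.

\medskip
\noindent{\bf Proof of the first bound in Proposition \ref{GAMMA}.} We argue along the tree as in \cite{KKLV}; see also \cite{Leh}. Let $j\ge1$ and $s>4j\Gamma$. Put $u_o=s$ and $u_x=u_{x'}-2\rho(x,x')\sqrt{js\ln(1/p_x)}$. By (\ref{MGF}) with negative $\theta$, the event $\tau_x(u_x)>\tau_{x'}(u_{x'})$ has probability at most $p_x^j$. So from any start,
\begin{equation}\label{CHAIN}
\Pr\bigl[\min_xL_x(\tau_o(s))<s-2\sqrt{js\Gamma}\,\bigr]\le2^{-j}.
\end{equation}
Take $j=1$ and $s=16\Gamma+2d$. A run up to $\tau_o(s)$ has mean length at most $6\Gamma+s$ and meets all demands with probability at least $1/2$. Repeating it gives $T(d)\le44\Gamma+4d$. \proofend

For the second bound we need a substitute for Sudakov's inequality. The independent Poisson variables in its proof also appear in \cite{HP}. Below, $c>0$ denotes absolute constants.

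\begin{lemma}\label{SUDAKOV}
Let $K,D\ge1$, and let $S$ consist of $m\ge4$ states whose commute times are all at least $b^2$, where $b^2\le K$. From any start, some $x\in S$ has
\[
\E L_x(\bT(S,D))\ge D+c\,b\sqrt{(\ln m)/K}.
\]
\end{lemma}

\Proof Let $q(x,x')$ be the rates of the chain watched on $S$ in local time. At each state the incoming and outgoing rates have the same sum. If $f(z)$ is the probability of hitting $x$ before $x'$ from $z$, summation by parts gives
\[
\frac1{\kappa(x,x')}=\sum_zq(x,z)(1-f(z))=\frac12\sum_{z,z'}q(z,z')(f(z)-f(z'))^2.
\]
By the Dirichlet principle, $\kappa$ is at most the effective resistance for the conductances $(q(z,z')+q(z',z))/2$ (compare \cite{GL}). Foster's theorem now gives $\sum q(x,x')\kappa(x,x')\le2m$. So there is a set $S'$ of $m'\ge m/2$ states whose exit rates are at most $4/b^2$. Watching only $S'$ cannot increase these rates.

Put $\lambda=\max(4/b^2,1)$. Represent the chain on $S'$ as a doubly stochastic discrete chain with holding times of rate $\lambda$. Let $Z_x$ count the holding periods at $x$ completed before $L_x$ reaches $D$. The $Z_x$ are Poisson with mean $\lambda D\ge1$, independent of each other and of the discrete chain. By time $\bT(S',D)$, the discrete chain has returned $\max_x Z_x$ times to the state with the largest $Z_x$, and each return takes $m'$ steps on average. Counting the expected number of steps,
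\[
\lambda\sum_{x\in S'}\E L_x(\bT(S',D))\ge m'\,\E\max_xZ_x\ge m'\bigl(\lambda D+c\sqrt{\lambda D\ln m'}\bigr).
\]
The last step is the standard bound for independent Poisson variables of mean at least one. Since $1/\lambda\ge b^2/(4K)$, the lemma follows. \proofend

\noindent{\bf Proof of the second bound in Proposition \ref{GAMMA}.} Scale time so that $d=1$, and put $K=6T(1)$. Then $\max\kappa\le K$, and by (\ref{SIZE}) all equivalent demands $\sigma(y,A,1)$ are at most $K$. The function
\[
F(A)=\min_v\max_{x\in A}\E_vL_x(\bT(A,1))
\]
is increasing, and $F(V)\le K$ by (\ref{WALD}). We check (II) with $r$ equal to a large constant times $K^3$.

Given the sets $A_l$, let $A$ be their union, pick $y_l\in A_l$, and let $S=\{y_1,\dots,y_m\}$. Distances in $S$ are at least $a/2$, and commute times within $A_l$ are at most $R=16a^2/r^2$. Lemma \ref{SUDAKOV} with $D=1$ gives $a\sqrt{\ln m}=O(K^{3/2})$. Hence $R\ln m\le1$.

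Fix a start, and put $\sigma_l=\sigma(y_l,A_l,1)$ and $\Lambda_l=L_{y_l}(\bT(A_l,1))\ge1$. By Lemma \ref{CUT},
\[
\Pr[\,|\Lambda_l-\sigma_l|>w(u)\,]\le3e^{-u}.
\]
By (\ref{WALD}), the expected local times of two states at a stopping time differ by at most their commute time. So $F(A_l)\le\E\Lambda_l+R\le\sigma_l+O(K^2\sqrt R)$.

Let $D=\max(1,\min_l\sigma_l-w(\ln m))$. If $\Lambda_l<D$, then by (\ref{GREEN}) the walk from $\bT(A_l,1)$ to $\tau_{y_l}(D)$ gives any state an expected local time of at most $R+D-\Lambda_l$. As $w$ is subadditive, $\Pr[D-\Lambda_l>w(u)]\le3e^{-u}/m$ for $u\geq0$. Summing over $l$, we get for every $x$
\[
\E L_x(\bT(S,D))\le\E L_x(\bT(A,1))+O(K^2\sqrt R).
\]
Lemma \ref{SUDAKOV} therefore yields
\[
F(A)\ge\min_lF(A_l)+a\sqrt{\ln m}\,\bigl(cK^{-1/2}-O(K^2/r)\bigr).
\]
So (II) applies with $c^*=cK^{-1/2}$, and $\gamma_2=O(K^{9/2})$. \proofend

\section{Proof of the reduction}\label{REDUCTION}

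We prove Theorem \ref{KERNEL} by replacing clusters of states with their equivalent demands, from small clusters to large ones. For Gaussian processes, replacing a cluster by one point and a constant is the idea of \cite{DNOS}. Here the constants must be computed, which forces us to repeat the replacement up to order $\ln\ln n$ times. To keep the total error small, each state chooses its own scales for these replacements.

Put $K=1500K_0$. By (\ref{SIZE}) and Proposition \ref{GAMMA}, demands of at most $K_0+1$ have equivalent demands of at most $K/4$.

Let $N_k=\{o\}\cup\{x:p_x\ge2^{-2^k}\}$, except that $N_k=V$ once $2^{2^k}\ge n$. These sets increase with $k$, and $|N_k|\le2^{2^k}$. The tree path from $x$ reaches $N_k$ using only edges $zz'$ with $p_z<2^{-2^k}$. Therefore $\sum_k2^{k/2}\rho(x,N_k)\le5g$.

Let $r_k(x)$ be the least number of the form $2^{-j}\sqrt K$, $0\le j\le2k$, that is at least $\rho(x,N_k)$. It is nonincreasing in $k$ and at most $2\rho(x,N_k)+4^{-k}\sqrt K$. So the numbers $a_k(x)=2^{k/2}r_k(x)$ satisfy $\sum_ka_k(x)\le3\sqrt K$.

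Let $\ell$ be a large integer depending on $K$ and $\zeta$. Divide the indices $k\ge0$ into consecutive blocks of length $\ell$, ending with the first block throughout which $N_k=V$. In the $i$-th block let $k_i(x)$ minimize $a_k(x)$. Then
\begin{equation}\label{SUM}
\sum_ia_{k_i(x)}(x)\le3\sqrt K/\ell\qquad\hbox{for every }x.
\end{equation}
The $i$-th {\it label} of $x$ consists of $k=k_i(x)$, a point of $N_k$ nearest to $x$, and $r_k(x)$. A {\it cluster} of depth $i$ is a class of states sharing their first $i$ labels. Its children are the clusters of depth $i+1$ inside it. The deepest clusters are single states, labelled by themselves.

For a cluster $A$ with last label $(k_A,y_A,r_A)$, put
\[
a_A=2^{k_A/2}r_A,\qquad\sigma_A=\sigma(y_A,A,d)\in[1,K/4].
\]
The number of clusters with $k_A=k$ is at most
\[
\prod_{j\le k}\bigl(1+(2j+1)2^{2^j}\bigr)\le\exp(2^{k+2}).
\]
Let $w_A=500K^2a_A$. For large $\ell$ all the $w_A$ are small. Apply Lemma \ref{CUT} to each cluster, with $R=r_A^2$ and $u=J2^{k_A+3}$ for some $J\ge1$. With probability at least $1-4e^{-4J}$,
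\begin{equation}\label{ALL}
\tau_{y_A}(\sigma_A-Jw_A)<\bT(A,d)\le\tau_{y_A}(\sigma_A+Jw_A)\quad\hbox{for all }A.
\end{equation}

Suppose that each child $A'$ of $A$ carries a number $D_{A'}$. Place the demand $D_{A'}$ at $y_{A'}$, keeping the largest one when states coincide. Let $S_A$ be the set of these states, and put $\Phi(D)=\sigma(y_A,S_A,D)$. Every state of $S_A$ has commute time at most $4r_A^2$ to $y_A$.

\begin{claim}\label{STEP}
If $D^\pm_{A'}=\sigma_{A'}\pm w_{A'}$, then $\Phi(D^-)\le\sigma_A+2w_A$ and $\Phi(D^+)\ge\sigma_A-2w_A$.
\end{claim}

\Proof On the event (\ref{ALL}) with $J=1$ we have $\bT(S_A,D^-)\le\bT(A,d)\le\bT(S_A,D^+)$. Apply Lemma \ref{CUT} to $S_A$ with $R=4r_A^2$ and $u=3$, for which $w(u)\le w_A$. With positive probability,
\[
\tau_{y_A}(\min(\Phi(D^-),K)-w_A)<\bT(S_A,D^-)\le\tau_{y_A}(\sigma_A+w_A).
\]
Since $\sigma_A+2w_A<K$, this gives the first inequality. The second is trivial if $\Phi(D^+)>K$. Otherwise, with positive probability,
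\[
\tau_{y_A}(\sigma_A-w_A)<\bT(S_A,D^+)\le\tau_{y_A}(\Phi(D^+)+w_A),
\]
which gives it. \proofend

\noindent{\bf Algorithm.} For a deepest cluster $A=\{x\}$, set $D_A=d_x$. For any other cluster $A$, once its children are done, consider the function $\psi$ belonging to $y_A$, $S_A$ and $D$. Estimate it within $a_A$ at $s=a_A,2a_A,\dots$ up to $K$, and let $D_A$ be the first $s$ with a nonnegative estimate. Output the states $y_A$ and demands $D_A$ of the clusters of depth one, again keeping the largest demand when states coincide.
\smallskip

The output lies in $N_{\ell-1}$, so it has at most $2^{2^\ell}$ states.

The estimates come from Theorem \ref{POOL}. Take $h=2^{k_A+2\ell}$, so that $|S_A|\le e^h$ and $h=O_\ell(\ln n)$. The vector $Y(s)-s$ is $\xi$ times a sum of $h$ independent copies of
\[
W=(Y(s/h)-s/h)/\xi,\qquad\hbox{where }\xi=2r_A\sqrt{K/h}.
\]
By (\ref{MGF}), $W$ satisfies the hypotheses of that theorem. The error is $\eta h\xi=\eta2^{\ell+1}\sqrt K\,a_A$, so a constant $\eta$ suffices. Both $1/\xi$ and $1/a_A$ are at most polylogarithmic in $n$, and Lemma \ref{LIST} supplies the list. Thus the algorithm runs in polynomial time.

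We bound $e_A=|\ln(D_A/\sigma_A)|$ by induction, starting from $e_A=0$ at the deepest clusters. Let $\bar e=\max_{A'}(e_{A'}+2w_{A'})$ over the children of $A$, and suppose that $\bar e\le1/2$. Then $D\le e^{\bar e}D^-$ and $D^+\le e^{\bar e}D$. By (\ref{SIGMA}) and Claim \ref{STEP},
\[
e^{-\bar e}(\sigma_A-2w_A)\le\Phi(D)\le e^{\bar e}(\sigma_A+2w_A)\le K/2.
\]
The children's demands are at least $1/2$, so (\ref{SLOPE}) gives $|\psi(s)|\ge|s-\Phi(D)|/K$. Hence $|D_A-\Phi(D)|\le(K+1)a_A$, and
\[
e_A\le\max_{A'}(e_{A'}+2w_{A'})+O(K^2a_A).
\]
The errors thus add up along a single descending sequence of clusters. By (\ref{SUM}), every $e_A$ is $O(K^{5/2}/\ell)$. For large $\ell$ this also justifies the assumption on $\bar e$.

Choose $J$ with $8e^{-4J}\le\zeta$. Then choose $\ell$ so large that $|D_A-\sigma_A|+Jw_A\le\zeta/2$ for all $A$. By (\ref{SIGMA}), changing $d$ to $d+\zeta$ raises $\sigma_A$ by at least $\zeta$, and changing it to $d-\zeta$ lowers $\sigma_A$ by at least $\zeta$. Statement (\ref{ALL}) holds for these two demand vectors as well. So with probability at least $1-\zeta$, every cluster satisfies
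\[
\bT(A,d-\zeta)\le\tau_{y_A}(D_A-\zeta/2)\le\tau_{y_A}(D_A+\zeta/2)\le\bT(A,d+\zeta).
\]
Taking the maximum over the clusters of depth one proves Theorem \ref{KERNEL}. \proofend

\section{Proof of the main theorems}\label{FINISH}

Holmes and Peres \cite[Theorem 1.2]{HP} proved that multiplying all rates by $\lambda\ge1$ does not increase $T(v,d)$. After a change of time scale, this reads
\begin{equation}\label{HPI}
T(v,\lambda d)\le\lambda T(v,d)\qquad(\lambda\ge1).
\end{equation}

\noindent{\bf Proof of Theorem \ref{MAIN}.} Scale time so that $\min_xd_x=1$. Then $\max_xd_x\le T(v,d)\le1/\delta$, and $\Gamma=O(\delta^{-9})$ by Proposition \ref{GAMMA}. Apply Theorem \ref{KERNEL} with $K_0=O(\delta^{-9})$ and a small $\zeta$.

Replace each $D_y$ by an independent sum $\tilde D_y$ of $m$ exponential variables with mean $D_y/m$. For a large constant $m$, with probability at least $1-\zeta$ all $\tilde D_y$ are within $\zeta/2$ of $D_y$. The time $\tilde\bT=\bT(S,\tilde D)$ is an absorption time of a Markov chain that records the position and a counter in $\{0,\dots,m\}$ for each $y\in S$. So $\E_v\tilde\bT$ is found by solving a linear system with $n(m+1)^{|S|}$ unknowns. This is the output.

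With probability at least $1-2\zeta$ we have $\bT(d-\zeta)\le\tilde\bT\le\bT(d+\zeta)$. By the Markov property, $\Pr[\bT(d)>2jT(d)]\le2^{-j}$ for any demands. With Proposition \ref{GAMMA}, and $m\ge|S|$, this shows that all three times have second moment $O(K_0^2)$. The exceptional event therefore contributes $O(K_0\sqrt\zeta)$ to their means. By (\ref{HPI}),
\[
|\E_v\tilde\bT-T(v,d)|\le\zeta T(v,d)+O(K_0\sqrt\zeta).
\]
Since $T(v,d)\ge1$, a small enough $\zeta$ proves the theorem. \proofend

For the blanket time, scale so that $\Gamma=1$. Theorem \ref{KERNEL} says nothing about very early or very late times, so we deal with those first.

\begin{lemma}\label{ENDS}
Fix $0<\delta<1$.

{\rm(a)} From any start, $\Pr[\bB(\delta)>t]$ decays exponentially in $t$, with constants depending only on $\delta$.

{\rm(b)} For every $\zeta\in(0,1)$ there is $t_0=t_0(\delta,\zeta)>0$ with the following property. From any start there is a randomized stopping time $U$ such that, with probability at least $1-\zeta$, the time $\bB'$ defined as $\bB(\delta)$ for the walk restarted at $U$ satisfies $\bB'\ge t_0$ and $U\le\zeta\bB'$.
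\end{lemma}

In particular, $B(\delta)$ lies between two positive constants depending only on $\delta$.

\Proof (a) Take $s=(1+\delta)t/2$. We have $\tau_o(s)=\sum_x\pi_xL_x(\tau_o(s))$. By (\ref{MGF}), the tail bound on $I$, and convexity, $\Pr[\tau_o(s)>t]$ is exponentially small. By (\ref{CHAIN}), so is the probability that some local time is below $\delta t$ at $\tau_o(s)$.

(b) Let $x,y$ attain the largest commute time $\kappa^*$. A {\it passage} is an excursion from $x$ that hits $y$, or one from $y$ that hits $x$. Some passage starts before $\bB(\delta)$. The expected number of passages starting in $[0,t]$ is $\E[L_x(t)+L_y(t)]/\kappa^*$.

First start from $\pi$. Then this number is $2t/\kappa^*$, so $\Pr[\bB(\delta)\le\zeta\kappa^*/8]\le\zeta/4$. For $t\ge\zeta\kappa^*/8$ let $p(t)=\Pr_\pi[\bT(\delta t/2)\le t]$, which is at least $\Pr_\pi[t/2\le\bB(\delta)\le t]$. From any state, we can walk to a state drawn from $\pi$, continue for time $t$, and repeat. This gives $T(\delta t/2)\le9t/(\zeta p(t))$. By Proposition \ref{GAMMA}, $p(t)=O_{\delta,\zeta}(t^{1/9})$. Summing over dyadic $t$, we find $t_1=t_1(\delta,\zeta)>0$ with $\Pr_\pi[\bB(\delta)<t_1]\le\zeta/2$.

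Put $\kappa_0=\zeta^2t_1/2$. If $\kappa^*\le\kappa_0$, let $U$ be the hitting time of a state drawn from $\pi$. Then $U\le\zeta t_1$ with probability at least $1-\zeta/2$, and we are done.

Otherwise, by (\ref{WALD}), the expected number of passages starting in $[0,\kappa_0]$ is at most $4$. Let $s_j=\kappa_0(\zeta/2)^j$ for $1\le j\le\lceil4/\zeta\rceil$. The intervals $[s_j,s_j+s_j/\zeta]$ are disjoint and lie in $[0,\kappa_0]$. In one of them, a passage starts with probability at most $\zeta$. Take $U$ to be its left endpoint. \proofend

\noindent{\bf Proof of Theorem \ref{BLANKET}.} Choose constants in the following order: a large $t^*$; a small $\zeta\le\eps/2$; the number $t_0\le t^*$ of Lemma \ref{ENDS} for $\delta+\eps$ and $\zeta$; and a small $\xi\le\eps t_0/6$.

For each multiple $t$ of $\xi$ in $[t_0,t^*]$, construct the time $\tilde\bT_t$ for the demand $\delta t$ as in the previous proof. Let $\tilde t$ be an independent sum of $m$ exponential variables with mean $t/m$. There are boundedly many $t$. So we can arrange that with probability at least $1-\zeta$, for all of them,
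\[
\bT(\delta t-\xi)\le\tilde\bT_t\le\bT(\delta t+\xi),\qquad|\tilde t-t|\le\xi.
\]
Let $\tilde\bB$ be the least $t$ with $\tilde\bT_t\le\tilde t$, or $t^*$ if there is none. Its law is given by the absorption probabilities of a chain with $O(n)$ states, which records the position, the counters, and the comparisons already decided. We output $\max_v\E_v\tilde\bB$.

Work on the event above. If $\tilde\bT_t\le\tilde t$, then all local times at $\tilde t$ are at least $\delta t-\xi\ge(\delta-\eps)\tilde t$. Thus
\[
\tilde\bB\ge\min(\bB(\delta-\eps),t^*)-\xi.
\]
Conversely, suppose that the event of Lemma \ref{ENDS}(b) holds too, and let $t$ be the first multiple of $\xi$ that is at least $U+\bB'+\xi$. Then $t\le(1+\zeta)\bB'+2\xi$, so $\delta t+\xi\le(\delta+\eps)\bB'$. If $t\le t^*$, it follows that $\tilde\bT_t\le U+\bB'\le\tilde t$. In either case
\[
\tilde\bB\le(1+\zeta)\bB'+2\xi.
\]
Now take expectations. We have $\E\bB'\le B(\delta+\eps)$, the exceptional events cost at most $2\zeta t^*$, and the loss from truncating at $t^*$ is small by Lemma \ref{ENDS}(a). Since $B(\delta-\eps)$ is bounded below, the theorem follows. \proofend

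\section{The limits of the method}\label{SHARP}

The first example shows that a Gaussian process with increment variances $\kappa$ could not have replaced Theorem \ref{POOL}. Compare the directed $n$-cycle with rates $1$ and the complete graph with rates $2/n$. In both, $\pi$ is uniform and $\kappa(x,y)=n$ for all $x\ne y$. Take $d=n\ln n$.

On the cycle, the number of laps needed is within one of the maximum of $n$ independent Poisson variables with mean $\ln n$. So $T(d)\sim e\,n\ln n$. On the complete graph, Poissonizing the number of steps makes the local times independent. For $t>d$ of order $n\ln n$, each is below $d$ with probability $\exp(-(2+o(1))(\sqrt t-\sqrt d)^2/n)$. So $T(d)\sim(1+2^{-1/2})^2n\ln n$. The constants are about $2.72$ and $2.91$.

The second example shows that Theorem \ref{KERNEL} has no analogue for the cover time of a general chain. Take a directed cycle of length $2m$, and let the walk jump over each odd state independently with probability $m^{-1/2}$ on each lap. The number of states missed on both of the first two laps is asymptotically Poisson with mean $1$, and their positions are uniform. So the time to cover, divided by $m$, has a nondegenerate limit law that is determined by the jumps. On the other hand, with probability $1-o(1)$ no state of a given bounded set $S$ is jumped over in three laps. During those laps, $\bT(S,D)$ is determined up to $o(m)$ by the holding times at $S$, which are independent of the jumps.

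A deterministic polynomial time approximation scheme for the cover time of every chain must therefore use a different reduction. We leave its existence open.

\end{document}
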